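\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\LL{{\mathfrak L}}
\def\MM{{\mathfrak M}}
\def\KK{{\mathfrak K}}
\def\g{{\mathfrak g}}
\def\kk{{\mathfrak k}}
\def\Z{{\mathcal Z}}
\def\F{{\mathcal F}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Lie algebra of a mechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the Lie algebra generated by the kinetic and potential energies of
an individual mechanical system. For a generic polynomial potential of degree
$m\ge3$ in $d$ variables, it consists of all polynomials in $(q,p)$ that satisfy
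$(2d^2+1)(m-1)^d-1$ explicit linear conditions at the complex equilibria.
For a generic smooth potential on any Riemannian manifold, the same conditions
at the equilibria define its closure. For analytic Morse potentials on compact
manifolds we give a necessary and sufficient test for this. We also show that
the splitting methods of one generic confining system approximate every
Hamiltonian flow allowed by these conditions. The proofs rest on a
Stone--Weierstrass theorem for Lie algebras of vector fields, which also implies
that two generic vector fields generate a dense Lie algebra.
\end{abstract}

\section{Introduction. From a class of systems to a single system.}

Let $Q$ be a connected Riemannian manifold of dimension $d$, let
$T=\frac12|p|^2$ be the kinetic energy on $T^*Q$, and let $V$ be a smooth
function on $Q$. We write $\LL(T,V)$ for the Lie algebra generated by $T$ and
$V$ under the bracket $\{F,G\}=\sum_i(F_{q_i}G_{p_i}-F_{p_i}G_{q_i})$.
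Which functions belong to it?

The question matters in geometric integration. A splitting method for $T+V$ is
a composition
\begin{equation}\label{eq:split}
\prod_{i=1}^s\exp(a_iX_T)\exp(b_iX_V),\qquad a_i,b_i\in\R,
\end{equation}
of the flows of the two energies. The terms of its modified Hamiltonian lie in
$\LL(T,V)$. This Lie algebra therefore governs what such compositions can
achieve, and what they cannot help preserving.

McLachlan and Ryland \cite{mc-ry} raised the question and then set individual
systems aside, in order to study a universal Lie algebra that maps onto every
$\LL(T,V)$. Their description of it was corrected by McLachlan and Murua
\cite{mc-mu}, who found its entropy to be $1.8249\dots$. These papers concern
the identities shared by all systems in all dimensions. They do not say how
large the Lie algebra of a given system is.

Results of that kind have relied on specially chosen generators. Beldiev
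\cite{beldiev} gives two generators for the polynomial vector fields on affine
space, and Andrist and Arzhantsev \cite{an-ar} do so for the polynomial
Hamiltonians in the plane. (On the line, large subalgebras have been classified
by Bell and Buzaglo \cite{be-bu}.) Berger and Turaev \cite{be-tu} approximate
Hamiltonian maps using all functions of $q$ and all functions of $p$.
Kazandjian, Pozzoli and Sigalotti \cite{kps} achieve this on $T^*\R^d$, in
small positive time, with $d+1$ particular potentials. For {\it generic} vector
fields, the Lie algebra is known to take arbitrary values at one point
\cite{lobry} and at finitely many points \cite{ag-sa1}. The approximation of
whole vector fields is a separate hypothesis in \cite{ag-sa1}, verified in
examples in \cite{ag-sa2}.

We shall see that for a generic system the only obstructions lie at the
equilibria. Let $\Sigma$ be the set of critical points of $V$. At each
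$z\in\Sigma$, fix Riemannian normal coordinates that diagonalize the Hessian.
Near the equilibrium $(z,0)$ we then have
\begin{equation}\label{eq:taylor}
T=\tfrac12\sum_jp_j^2+\O(4),\qquad
V=V(z)+\tfrac12\sum_j\mu_{z,j}q_j^2+\sum_{|\alpha|=3}c_{z,\alpha}q^\alpha+\O(4),
\end{equation}
where $\O(k)$ denotes a function with no Taylor terms of degree less than $k$.
If the $\mu_{z,j}$ are distinct, these {\it normal mode coordinates} are unique
up to order and signs.

\begin{definition}
$\MM(T,V)$ is the space of functions $F$ for which there is a constant $c$ such
that, at every $z\in\Sigma$,
\begin{equation}\label{eq:M}
F=cV(z)+\sum_{j=1}^dF_{z,j}(q_j,p_j)+\O(3),
\end{equation}
where each $F_{z,j}$ is a quadratic form in two variables.
\end{definition}

The bracket of two such functions has the same form, with $c=0$. Hence
$\LL(T,V)\subseteq\MM(T,V)$.

\begin{definition}
$V$ is {\rm fully coupled} if the numbers $\mu_{z,j}$, for $z\in\Sigma$ and
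$1\le j\le d$, are nonzero and pairwise distinct, and all the $c_{z,\alpha}$
are nonzero.
\end{definition}

Our main results say that the inclusion is generically sharp. For a generic
polynomial potential of degree at least 3, {\it every} polynomial that satisfies
Eq.~(\ref{eq:M}) at the complex equilibria is a finite linear combination of
brackets of $T$ and $V$ (Theorem~\ref{th:poly}). For example, $\frac12p^2$ and
$\frac13q^3-q$ generate exactly the polynomials with $dF(\pm1,0)=0$ and
$F(1,0)+F(-1,0)=0$. For a generic smooth potential, $\LL(T,V)$ is dense in
$\MM(T,V)$. For an analytic Morse system on a compact manifold, this happens if
and only if $V$ is fully coupled (Theorem~\ref{th:smooth}). The corresponding
statement for the compositions (\ref{eq:split}) is Theorem~\ref{th:flows}.

The difficulty is to pass from finitely many points to the whole manifold, since
a Lie algebra has no obvious way of multiplying by a function. We obtain one from
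Razmyslov's central polynomials \cite{razmyslov1,razmyslov2}. In Section 2 we
use them to prove a pointwise criterion for a Lie algebra of vector fields to be
dense; we know of no earlier criterion of this kind. Section 3 finds the Taylor
series of $\LL(T,V)$ at the equilibria. Sections 4 and 5 treat polynomial and
smooth potentials, respectively. Section 6 interprets the results and applies
the criterion to two general vector fields.

Throughout, closures refer to uniform convergence of all derivatives on compact
sets. A space {\it realizes all $k$-jets} at $x$ if its elements have arbitrary
Taylor polynomials of degree $k$ there, and similarly for pairs of jets at two
points.

\section{Dense Lie algebras of vector fields.}

Let $W_j$, $j\ge-1$, be the space of vector fields on $\R^n$ whose coefficients
are homogeneous polynomials of degree $j+1$. We call $j$ the {\it weight}, and
note that $[W_i,W_j]\subseteq W_{i+j}$. The following tool is due to Razmyslov.
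We include a proof, based on his method of absorbing traces into alternating
polynomials, in order to have the precise properties we need.

\begin{theorem}[cf.\ \cite{razmyslov1,razmyslov2}]\label{th:raz}
For each $n\ge1$ there is a multilinear noncommutative polynomial $\pi$ such
that, for all vector fields $X_1,\dots,X_N,Y$ on an $n$-manifold,
\begin{equation}\label{eq:central}
\pi(\ad X_1,\dots,\ad X_N)\,Y=h\,Y,
\end{equation}
where the smooth function $h$ depends only on $X_1,\dots,X_N$. It has the
following properties.
\begin{enumerate}
\item $h$ vanishes at every common zero of the $X_i$.
\item $h(x)$ and $dh(x)$ depend on finite jets of the $X_i$ at $x$. For some
choice of these jets $h(x)\ne0$, and every nonzero covector is $dh(x)$ for some
choice.
\end{enumerate}
\end{theorem}

\begin{proof}
We first work in $\kk=\mathfrak{su}(n+1)$, of dimension $\nu=n^2+2n$. Give it
the inner product $\langle a,b\rangle=-\tr(\ad a\ad b)$ and an orthonormal basis
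$e_1,\dots,e_\nu$. By an {\it ad-polynomial} we mean a multilinear
noncommutative polynomial in the operators $\ad$ of its variables.

There is an ad-polynomial $f(y_1,\dots,y_r)$ that is alternating in
$y_1,\dots,y_\nu$ and nonzero on $\kk$. To see this, consider
$$\sum_{\sigma\in S_\nu}\sgn(\sigma)\,w_0(\ad e_{\sigma(1)})w_1\cdots
(\ad e_{\sigma(\nu)})w_\nu .$$
With matrix units for the $w_i$, this produces any $\nu\times\nu$ minor of the
array of entries of the $\ad e_i$. These operators are linearly independent, so
some minor is nonzero. By Burnside's theorem each $w_i$ is a sum of products of
elements of $\ad\kk$. Expanding, and keeping one nonzero choice of products,
gives $f$.

If an ad-polynomial $g$ is alternating on $\kk$ in $y_1,\dots,y_\nu$, then on
$\kk$
$$\langle a,b\rangle\,g=-\sum_{i=1}^\nu g(y_1,\dots,[a,[b,y_i]],\dots,y_\nu,\dots).$$
The right side is an ad-polynomial, and it is again alternating on $\kk$ in
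these variables. The transpose $f^{\rm T}$ is also an ad-polynomial, because
$\ad a$ is skew. Take $2r$ blocks of variables $u^s=(u^s_1,\dots,u^s_\nu)$ and
$v^s=(v^s_1,\dots,v^s_\nu)$. By the above, some ad-polynomial agrees on $\kk$
with
$$f(u^1_1,\dots,u^r_1)\,f(v^1_1,\dots,v^r_1)^{\rm T}
\prod_{s=1}^r\prod_{i=2}^\nu\langle u^s_i,v^s_i\rangle .$$
Let $\pi_0$ be its alternating sum over the permutations of each block. When
every block is $(e_1,\dots,e_\nu)$, only equal permutations of $u^s$ and $v^s$
contribute, and the value of $\pi_0$ is
$$((\nu-1)!)^r\sum_{i_1,\dots,i_r}f(e_{i_1},\dots,e_{i_r})
f(e_{i_1},\dots,e_{i_r})^{\rm T}.$$
This operator is symmetric, has positive trace, and commutes with the adjoint
group. It is therefore a nonzero scalar. By complexification, $\pi_0$ is also a
nonzero scalar on $\mathfrak{sl}(n+1,\R)$ when every block is a basis of that
algebra.

Now evaluate $\pi_0(\ad X_1,\ad X_2,\dots)Y$ at the origin of a chart. The value
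depends on finite jets, so by multilinearity we may take all the fields to be
monomials $x^\alpha\partial_i$. For the value to be nonzero, the total weight
must be $-1$ and the monomials in each block must be distinct. A block then has
$a\le n$ members of weight $-1$ and at most $n^2$ of weight 0, so its weight is
at least
$$-a+(\nu-a-n^2)=2(n-a)\ge0.$$
Hence $Y$ has weight $-1$, and $a=n$ in every block. This shows that
$\pi_0(\ad X_1,\ad X_2,\dots)$ is a field $E$ of endomorphisms of the tangent
bundle, and that $E$ vanishes at common zeros of the $X_i$.

The fields $\partial_i$, $x_i\partial_j$ and $x_i\sum_jx_j\partial_j$ span a
copy of $\mathfrak{sl}(n+1,\R)$. So the span of all possible matrices $E(0)$
contains the identity. Being invariant under conjugation, it consists either of
the scalars or of all matrices. In the first case put $\pi=\pi_0$. In the second,
use a multilinear polynomial whose values on $n\times n$ matrices are scalar and
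not all zero \cite{formanek,razmyslov2}. Substituting into it copies of $\pi_0$
in disjoint variables gives $\pi$.

Only the claim about $dh$ remains. Take polynomial fields with $h(0)\ne0$, and
add terms of high degree so that they all vanish at some other point. Then $h$
is not constant, so $dh\ne0$ somewhere. Affine changes of coordinates give all
nonzero covectors at the origin.
\end{proof}

For a Lie algebra $\g$ of vector fields, define its algebra of
{\it multipliers}
$$R(\g)=\{h:\ h\g\subseteq\g\}.$$
It is invariant under $\g$, since $(Xh)Y=[X,hY]-h[X,Y]$. By
Eq.~(\ref{eq:central}) it contains the function $h$ whenever all the $X_i$ lie
in $\g$.

In a chart centred at $x$, let $\gr_j\g\subseteq W_j$ consist of the weight $j$
Taylor terms of those elements of $\g$ that have no terms of lower weight. Then
$[\gr_i\g,\gr_j\g]\subseteq\gr_{i+j}\g$, and $\g$ realizes all $k$-jets at $x$
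exactly when $\gr_j\g=W_j$ for $j<k$. We also use the fact that
\begin{equation}\label{eq:cyclic}
x_1^{j+1}\partial_1\ \hbox{generates $W_j$ as a module over $W_0$.}
\end{equation}
Indeed, linear changes of coordinates turn this field into
$\ell(x)^{j+1}v$, for any linear form $\ell$ and vector $v$ with $\ell(v)=1$,
and these fields span $W_j$.

\begin{lemma}\label{le:jets}
If $\g$ realizes all 3-jets at $x$, then it realizes all finite jets at $x$. So
does every subalgebra $\g'$ of finite codimension that takes all values at $x$.
\end{lemma}

\begin{proof}
The first claim follows from Eq.~(\ref{eq:cyclic}) and
$[x_1^2\partial_1,x_1^k\partial_1]=(k-2)x_1^{k+1}\partial_1$. For the second,
the codimensions of the $\gr_j\g'$ in $W_j$ add up to at most $\dim\g/\g'$. So
$\gr_j\g'=W_j$ for large $j$, and also for $j=-1$ by assumption. Now use
$[W_{-1},W_{j+1}]=W_j$.
\end{proof}

\begin{theorem}\label{th:sw}
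Let $\g$ be a Lie algebra of smooth vector fields on a manifold $M$, and let
$\Sigma$ be its set of common zeros. The following are equivalent.
\begin{enumerate}
\item The closure of $\g$ contains every vector field with compact support in
$M\setminus\Sigma$.
\item For all distinct $x,y\in M\setminus\Sigma$, $\g$ realizes all 3-jets at
$x$, and evaluation $\g\to T_xM\oplus T_yM$ is onto.
\end{enumerate}
In particular, $\g$ is dense in the Lie algebra of all vector fields if and only
if $\Sigma$ is empty and (2) holds.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2) and put $R=R(\g)$. Let $x\notin\Sigma$. By
Lemma~\ref{le:jets} and Theorem~\ref{th:raz}, $R$ contains a system of local
coordinates at $x$. For any $y\ne x$, including $y\in\Sigma$,
Lemma~\ref{le:jets} also applies to $\g'=\{X\in\g:X(y)=0\}$. Taking the $X_i$ in
$\g'$ gives $h\in R$ with $h(y)=0$ and $h(x)\ne0$.

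The rest follows Nachbin's argument \cite{nachbin}. By polynomial approximation,
the closure $\overline R$ contains every smooth function of finitely many
elements of $R$. Let $a\in C_c^\infty(M\setminus\Sigma)$, and let $K$ be a compact
neighbourhood of its support. For each $x$ in the support, compactness gives a
map $\Phi=(h_1,\dots,h_s)$, with $h_i\in R$, that is an immersion at $x$ and
satisfies $\Phi(y)\ne\Phi(x)$ for $y\in K\setminus\{x\}$. Every smooth function
supported close enough to $x$ agrees on $K$ with a smooth function of $\Phi$. By
a partition of unity, $a$ agrees on $K$ with an element of $\overline R$. Since
$K$ is arbitrary, $a\in\overline R$.

Finally, $\overline R\,\g\subseteq\overline\g$, and each field in (1) is a finite
sum $\sum a_iX_i$ with $a_i\in C_c^\infty(M\setminus\Sigma)$ and $X_i\in\g$.
\end{proof}

Theorem~\ref{th:raz} and Lemma~\ref{le:jets} hold, with the same proofs, for
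polynomial vector fields on $\C^n$. In that case $h$ is a polynomial.

\section{Structure at the equilibria.}

Everything in this section applies both to smooth systems and to complex
polynomial potentials on $\C^d$ with $T=\frac12\sum p_j^2$. (A complex symmetric
matrix with distinct eigenvalues is diagonalized by a complex orthogonal matrix,
so full coupling makes sense there.)

For a vector field $X$ on $Q$, put $P_X=\langle p,X\rangle$. For functions $f,g$
of $q$ we have
$$\{f,T\}=P_{\nabla f},\qquad\{f,P_X\}=Xf,\qquad\{P_X,P_Y\}=-P_{[X,Y]},$$
and so $f*g:=\{f,\{g,T\}\}=\nabla f\cdot\nabla g$. Let $\Z$ be the smallest
vector space that contains $V$ and is closed under $*$. Its elements are the
{\it modified potentials} of \cite{mc-ry,mc-mu}. They lie in $\LL(T,V)$, and
their differentials vanish on $\Sigma$. Among them are
$$V_0=V,\qquad V_{n+1}=V*V_n.$$
Since $T$ and $V$ are homogeneous in $p$, $\LL(T,V)$ is graded by degree in $p$.

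\begin{lemma}\label{le:formal}
Let $V$ be fully coupled, let $S\subseteq\Sigma$ be finite, and let $k\ge3$.
\begin{enumerate}
\item Given polynomials $f_z(q)=\O(3)$ for $z\in S$, there is $f\in\Z$ with
$f=f_z+\O(k)$ at each $z\in S$.
\item If $F$ satisfies Eq.~(\ref{eq:M}) for $z\in S$, there is $G\in\LL(T,V)$
with $F=G+\O(k)$ at each $(z,0)$, $z\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$, $V_n$ vanishes on $\Sigma$ and has Hessian
${\rm diag}(2^n\mu_{z,j}^{n+1})$ at $z$. By the Vandermonde determinant there
are $e_{z,j}\in\Z$ equal to $\frac12q_j^2+\O(3)$ at $z$ and to $\O(3)$ at the
other points of $S$.

Consider the elements of $\Z$ that are $\O(l)$ at every point of $S$, and let
$\Pi_l$ be the space of their tuples of Taylor terms of degree $l$. For (1) it
suffices to show that $\Pi_l$ contains all tuples when $l\ge3$. In Euclidean
space
$$V_3-V_1*V_1=2V'''(V',V',V').$$
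(This is $Z_5-Z_4$ in the notation of \cite{mc-ry}.) In normal coordinates,
curvature changes the $*$-product of two functions critical at $z$ by $\O(4)$,
and an $\O(4)$ change in a factor does the same. So in all cases
$$V_3-V_1*V_1=12\sum_{|\alpha|=3}c_{z,\alpha}\mu_z^\alpha q^\alpha+\O(4)$$
at each $z$, and no coefficient vanishes. The map $f\mapsto e_{z,j}*f$ acts on
$\Pi_3$ as $q_j\partial_{q_j}$ in the component at $z$ and as zero in the others.
The joint eigenspaces of these maps are spanned by single monomials at single
points. Hence $\Pi_3$ contains all tuples. If $\ell$ is a linear form, then
$\ell^3*\ell^l=3l(\nabla\ell\cdot\nabla\ell)\ell^{l+1}$, and these products span
the forms of degree $l+1$. Induction on $l$ proves (1).

For (2), subtract $cV$ from $F$. The functions $e_{z,j}$, $\{e_{z,j},T\}$ and
$\{\{e_{z,j},T\},T\}$ have quadratic parts $\frac12q_j^2$, $q_jp_j$ and $p_j^2$
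at $z$, and are $\O(3)$ at the other points of $S$. They remove the quadratic
terms. Bracketing with the last of them acts on leading terms at $z$ as
$2p_j\partial_{q_j}$. Starting from (1), we thus obtain every monomial in $(q,p)$
of degree at least 3 as a leading term at any one point of $S$. Now remove the
remaining terms degree by degree.
\end{proof}

Next we move a short distance away from the equilibria.

\begin{lemma}\label{le:near}
Let $V$ be fully coupled and let $z,z'\in\Sigma$, possibly equal. Fix
$\kappa\ge1$. Let $x$ and $y$ be points in the charts at $z$ and $z'$ with
$$\varepsilon^\kappa\le|x|,|y|\le\varepsilon,\qquad
\hbox{and }|x-y|\ge\varepsilon^\kappa\hbox{ if }z=z'.$$
If $\varepsilon$ is small enough, $\Z$ realizes all pairs of 4-jets at $x$ and
$y$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the space of tuples, indexed by $S=\{z,z'\}$, of polynomials that
are $\O(3)$ and have degree at most 12. Choose $i$ and $l$ to maximize $|x_i|$
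and $|x_l-y_l|$, and put $w=q_i^3(q_l-y_l)^5$. If $z\ne z'$, omit the second
factor. Given a polynomial $f$ of degree 4, multiply $w$ by the Taylor polynomial
of degree 4 of $f/w$ at $x$, and take zero at $z'$ if $z'\ne z$. This element of
$\Pi$ has the 4-jet of $f$ at $x$ and zero 4-jet at $y$. Moreover
$|w(x)|\ge c\varepsilon^{8\kappa}$ for some $c>0$. The same construction works
with $x$ and $y$ exchanged. So the map from $\Pi$ to pairs of 4-jets has a right
inverse of norm at most $C\varepsilon^{-40\kappa}$.

Choose $k>40\kappa+4$. Lemma~\ref{le:formal} gives a linear map $\Pi\to\Z$ that
changes each element by $\O(k)$ at the points of $S$. It changes the map to pairs
of 4-jets by at most $C'\varepsilon^{k-4}$ in norm. For small $\varepsilon$ that
map remains onto.
\end{proof}

\begin{lemma}\label{le:grad}
If a space $\F$ of functions realizes all pairs of 4-jets at $x$ and $y$, then
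the Lie algebra $\g$ generated by $\nabla\F$ realizes all 3-jets at $x$ and all
pairs of values at $x$ and $y$.
\end{lemma}

\begin{proof}
The claim about values is clear. In coordinates orthonormal at $x$, the leading
terms of $\g$ include the Euclidean gradients of all forms of degree 1 to 4.
These include $W_{-1}$, the symmetric matrices (which generate $W_0$),
$x_1^2\partial_1$ and $x_1^3\partial_1$. Apply Eq.~(\ref{eq:cyclic}).
\end{proof}

To pass from functions of $q$ to polynomials in $p$, we use the identity
\begin{equation}\label{eq:module}
2\{ab,\{b,F\}\}-\{a,\{b^2,F\}\}=2a\,F_{pp}(db,db),
\end{equation}
valid for functions $a,b$ of $q$. It follows from
$\{a,\{b,F\}\}=F_{pp}(da,db)$. Take $F=\{\dots\{f,T\},\dots,T\}$ with $r+2$
brackets, which is the $(r+2)$th derivative of $f$ along geodesics. By choosing
the jet of $f$ at $x$, we can make $F$ any form of degree $r+2$ on $T_x^*Q$. So,
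as the jets of $f$ and $b$ vary, the functions $F_{pp}(db,db)$ span all forms of
degree $r$ on $T_x^*Q$.

\section{Polynomial potentials and calculation of the codimension.}

In this section $T=\frac12\sum p_j^2$, and $V\in\C[q]$ has degree $m\ge3$ and
leading form $U$. The set $\Sigma$ includes all complex critical points, and
$\LL(T,V)$ and $\MM(T,V)$ are subspaces of $\C[q,p]$. If $V$ is real, the real
Lie algebra consists of the real elements of the complex one.

Put $U_0=U$ and $U_{n+1}=U*U_n$. Then $U_n$ is a form of degree $m+n(m-2)$, and
$V_n-U_n$ has lower degree. We call $V$ {\it regular at infinity} if the origin
is the only common zero of the $U_n$.

\begin{theorem}\label{th:poly}
Let $d\ge1$ and $m\ge3$. If $V$ is fully coupled and regular at infinity, then
$$\LL(T,V)=\MM(T,V).$$
For all $V$ in a nonempty Zariski open set of the polynomials of degree $m$,
these hypotheses hold and $\LL(T,V)$ has codimension $(2d^2+1)(m-1)^d-1$ in
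$\C[q,p]$.
\end{theorem}

\begin{proof}
Let $\g$ be the Lie algebra generated by $\nabla\Z$, so that $\g\Z\subseteq\Z$.
Let $R=R(\g)\subseteq\C[q]$, and let $I$ be the ideal of $\Sigma$. We use two
standard facts. A derivation that preserves an ideal preserves the ideal of each
irreducible component of its zero set. A polynomial map between complex affine
spaces that is proper in the usual topology is finite.

{\it Step 1: growth of the $V_n$.} At a zero of $\nabla U$ all the $U_n$ vanish.
So $\nabla U$ vanishes only at 0, and $|\nabla V|\ge c|q|^{m-1}$ for large $|q|$.
In particular $\Sigma$ is finite and nonempty.

Let $Y_k$ be the cone of common zeros of the $U_n$ with $n\ge k$. It is invariant
under $\nabla U$. We show by induction that $Y_k=\{0\}$. If $Y_k=\{0\}$, then
$U_k$ vanishes on $Y_{k+1}$ only at 0, so $Y_{k+1}$ has dimension at most 1. A
point $x\ne0$ of $Y_{k+1}$ would lie on an invariant line, so that
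$\nabla U(x)=\lambda x$ with $\lambda\ne0$. Euler's formula then gives
$U_{k+1}(x)=\lambda(m+k(m-2))U_k(x)\ne0$, a contradiction. Finitely many of the
$U_n$ suffice to define $Y_k$. Hence for every $k\ge1$ there are $k'$ and $c>0$
such that
\begin{equation}\label{eq:growth}
\max_{k\le n\le k'}|V_n(q)|\ge c|q|^k\qquad\hbox{for large }|q|.
\end{equation}

{\it Step 2: every nonzero $\g$-invariant ideal of $\C[q]$ contains a power of
$I$.} Let $Y$ be an irreducible component of its zero set. The fields of $\g$ are
tangent to $Y$, so if $Y$ is a point it lies in $\Sigma$. Suppose that
$0<\dim Y<d$. By Eq.~(\ref{eq:growth}), finitely many $V_n$ define a map with
finite fibres. So at a general point $y$ of $Y$ the $dV_n$ span $T_y^*Y$. The
vectors $\nabla V_n(y)$ therefore span a space of dimension at least $\dim Y$,
which must be $T_yY$. For $f,g\in\Z$, the derivative of $\nabla g$ along
$\nabla f$ is
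$$\tfrac12\big(\nabla(f*g)+[\nabla f,\nabla g]\big)\in\g,$$
and so is tangent to $Y$. Thus $T_yY$ is locally constant, and $Y$ is an affine
subspace. (This is the link between symmetric products and geodesic invariance
found in \cite{lewis}.)

Let $Y'$ be the linear space parallel to $Y$. The map $\nabla V:Y\to Y'$ is
proper, hence finite, hence onto. So $Y$ contains some $z\in\Sigma$. Choose a
vector $a$ that lies neither in $Y'$ nor in $Y'^\perp$. By
Lemma~\ref{le:formal}, $\g$ contains a field with leading term $(a\cdot q)^2a$ at
$z$. This field is not tangent to $Y$, a contradiction. The claim follows from
the Nullstellensatz.

{\it Step 3: $\C[q]$ is a finite $R$-module.} By Lemmas~\ref{le:near},
\ref{le:grad} and \ref{le:jets}, $\g$ realizes all finite jets at some point. By
Theorem~\ref{th:raz}, $R$ contains local coordinates there. So the ideal
generated by the Jacobians $J(h_1,\dots,h_d)$, $h_i\in R$, is nonzero. It is
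invariant, since
$$XJ(h_1,\dots,h_d)=\sum_iJ(h_1,\dots,Xh_i,\dots,h_d)
-({\rm div}X)\,J(h_1,\dots,h_d).$$
By Step 2 it contains a power of $I$, and hence a nonconstant polynomial
$\chi_l(q_l)$ for each $l$. By Cramer's rule there are finitely many $h_j\in R$
and polynomials $a_{lj}$ with $\chi_l\,dV=\sum_ja_{lj}\,dh_j$. Consequently there
are constants $C$ and $k$ such that, for large $|q|$ and {\it every} vector field
$X$,
$$|XV|\le C|q|^{k-1}\max_j|Xh_j|.$$
Take $X=\nabla V_{n-1}$ for $k\le n\le k'$. Then $XV=V_n$ and $Xh_j\in R$. By
Eq.~(\ref{eq:growth}), these finitely many elements of $R$ define a proper map.
So $\C[q]$ is a finite module over the algebra they generate. It follows that it
is finite over $R$, and that $R$ is finitely generated.

{\it Step 4: $R$ contains a nonzero ideal of $\C[q]$.} Generators of $R$ define a
finite map $\Phi$ on $\C^d$. We claim that it is generically injective. If not,
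the set $\{(x,y):\Phi(x)=\Phi(y)\}$ has an irreducible component $Y$ of dimension
$d$ other than the diagonal. Both projections $Y\to\C^d$ are finite and onto.
Since $R$ is invariant, $Y$ is invariant under the diagonal action of $\g$.

Take $(z,z')\in Y$ with $z\in\Sigma$. The local flow of $\nabla V$ preserves the
finite fibre of $Y$ over $z$, so $z'\in\Sigma$. Choose an analytic arc
$(x_t,y_t)$ in $Y$ through $(z,z')$ such that $x_t\ne z$, $y_t\ne z'$ and
$x_t\ne y_t$ for small $t\ne0$. The three distances are comparable to powers of
$|t|$. By Lemma~\ref{le:near}, $\g$ takes all pairs of values at $(x_t,y_t)$ for
small $t\ne0$. This is impossible for fields whose flows preserve the proper
subvariety $Y$ of $\C^{2d}$.

Hence $R$ and $\C[q]$ have the same field of fractions. A common denominator
$\delta\ne0$ for generators of the $R$-module $\C[q]$ satisfies
$\delta\C[q]\subseteq R$.

{\it Step 5: equality.} We have $\delta\C[q]\nabla V\subseteq\g$. Applying these
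fields to $V$ shows that $\Z$ contains the nonzero ideal $\delta V_1\C[q]$. The
largest ideal contained in $\Z$ is invariant, because $(Xa)b=X(ab)-aXb$. By
Step 2, $I^N\subseteq\Z$ for some $N$.

Fix $r\ge0$ and use Eq.~(\ref{eq:module}) with $a,b,f\in I^N$. The resulting
elements of $\LL(T,V)$ span a $\C[q]$-submodule of the forms of degree $r$ in
$p$, and they span all such forms at each point outside $\Sigma$. The quotient
module is therefore annihilated by a power of $I$. So $\LL(T,V)$ contains every
form of degree $r$ whose coefficients vanish to high enough order on $\Sigma$.
By Lemma~\ref{le:formal}(2), each element of $\MM(T,V)$ of degree $r$ differs
from an element of $\LL(T,V)$ of degree $r$ by such a form. As $\MM(T,V)$ is
graded by degree in $p$, equality follows.

{\it Step 6: genericity.} Regularity at infinity is a Zariski open condition,
because it says that finitely many of the $U_n$ have no common projective zero.
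It holds for $U=\sum_i2^{i(m-2)}q_i^m$. For this $U$, the form $U_n$ is a positive
multiple of $\sum_iq_i^2w_i^{n+1}$, where $w_i=(2^iq_i)^{m-2}$. At a common zero,
$\sum_{i:w_i=w}q_i^2=0$ for every $w\ne0$. The terms of such a sum have moduli
proportional to $4^{-i}$, so they cannot cancel. Hence $q=0$.

The pairs $(V,z)$ with $dV(z)=0$ form a vector bundle over $\C^d$. The triples
$(V,z,z')$ with $z\ne z'$ and $dV(z)=dV(z')=0$ form a vector bundle over the
complement of the diagonal. Both are irreducible, of the same dimension as the
space of potentials. It therefore suffices to find one point of each at which the
relevant conditions of full coupling hold. For pairs, the terms of degree 2 and 3
at $z$ are arbitrary. For triples, the Hessians of $\sum_i(\frac13q_i^3-q_i)$ at
$\pm(1,\dots,1)$ have no common eigenvalue.

By B\'ezout's theorem $|\Sigma|=(m-1)^d$. At each equilibrium, Eq.~(\ref{eq:M})
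prescribes the value, $2d$ linear terms and $2d(d-1)$ quadratic terms. For
generic $V$ some $V(z)$ is nonzero, and the free constant $c$ removes one
condition.
\end{proof}

\section{Smooth potentials and splitting methods.}

We return to a general Riemannian manifold, where $\MM(T,V)$ is a closed
subalgebra of $C^\infty(T^*Q)$. Call $V$ {\it confining} if all its sublevel sets
are compact. This is automatic when $Q$ is compact. Both theorems of this section
follow from one lemma.

\begin{lemma}\label{le:closed}
Let $V$ be fully coupled, and let $\KK$ be a closed Lie subalgebra of
$C^\infty(T^*Q)$ that contains $T$ and $V$. Suppose that $\KK$ contains a space
$\F$ of functions of $q$ whose differentials vanish on $\Sigma$, and that $\F$
realizes all pairs of 4-jets at distinct points of $Q\setminus\Sigma$. Then
$\MM(T,V)\subseteq\KK$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:grad} and Theorem~\ref{th:sw}, $P_X\in\KK$ for every $X$ with
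compact support in $Q\setminus\Sigma$. The brackets $\{V,P_X\}=XV$ give all of
$C_c^\infty(Q\setminus\Sigma)$. By Eq.~(\ref{eq:module}) and a partition of
unity, $\KK$ contains every polynomial in $p$ whose coefficients have compact
support in $Q\setminus\Sigma$.

Let $F\in\MM(T,V)$, let $K\subset T^*Q$ be compact, and let $k\ge2$. The set $S$
of critical points in the projection of $K$ is finite. Approximate $F$ in $C^k$,
on $K$ and at the equilibria over $S$, by a polynomial $F'$ in $p$. After a small
correction, $F'$ has the same 2-jets as $F$ at these equilibria. Let $r$ be its
degree. By Lemma~\ref{le:formal}(2), some $G\in\LL(T,V)$ has the same
$(k+r)$-jets as $F'$ there, and we may discard the components of $G$ of degree
greater than $r$. The coefficients of $F'-G$ then have zero $k$-jets on $S$.
Cutting them off within distance $\varepsilon$ of $S$ changes them by at most
$C\varepsilon$ in $C^k$. So $F'-G$ is a $C^k$ limit on $K$ of elements of $\KK$.
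\end{proof}

\begin{theorem}\label{th:smooth}
Let $Q$ be a connected Riemannian manifold.
\begin{enumerate}
\item For all $V$ in a residual subset of $C^\infty(Q)$, with the Whitney
topology, $V$ is fully coupled and $\LL(T,V)$ is dense in $\MM(T,V)$.
\item Let $Q$ and its metric be analytic, and let $V$ be an analytic confining
Morse function. Then $\LL(T,V)$ is dense in $\MM(T,V)$ if and only if $V$ is
fully coupled.
\end{enumerate}
\end{theorem}

\begin{proof}
For density we apply Lemma~\ref{le:closed} to the closure of $\LL(T,V)$, with
$\F=\Z$.

(1) We use the multijet transversality theorem \cite[Theorem II.4.13]{go-gu} in
the following form. Given countably many submanifolds of codimension greater than
$sd$ in the space of jets at $s$ distinct points, the functions whose jets avoid
them form a residual set. A failure of full coupling requires $dV$ to vanish at
$s=1$ or 2 points, together with a further nontrivial algebraic condition on the
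3-jets in normal coordinates. So full coupling is generic.

Put $X=\nabla V$. In a chart, induction shows that for $n\ge2$
$$\partial^\alpha V_n=2(\partial^\alpha V)^{(n)}(X,\dots,X)+
\hbox{terms involving derivatives of $V$ of order}<n+|\alpha|.$$
Where $X\ne0$, contraction with $X^{\otimes n}$ maps the symmetric tensors of
degree $n+i$ onto those of degree $i$. Take $n=2,7,\dots,5N-3$ and $0\le i\le4$,
so that the orders $n+i$ are all different. The map from the jet of $V$ to the
4-jets of these $N$ functions $V_n$ is then block triangular, and it is a
submersion wherever $dV\ne0$. At two noncritical points these 4-jets form an
$N\times D$ matrix, where $D=2\binom{d+4}4$. The matrices of rank less than $D$
form finitely many submanifolds of codimension at least $N-D+1$. For $N\ge D+2d$
a generic $V$ avoids them, which is the hypothesis of Lemma~\ref{le:closed}.

(2) Let $V$ be fully coupled, and let $\varphi_t$, $t\ge0$, be the flow of
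$-\nabla V$. Let $x,y$ be distinct noncritical points. Because $V$ is confining
and Morse, $x_t=\varphi_t(x)$ and $y_t=\varphi_t(y)$ converge exponentially fast
to critical points $z$ and $z'$. By Gronwall's inequality, the distances from
$x_t$ to $z$, from $y_t$ to $z'$, and from $x_t$ to $y_t$ decay at most
exponentially. Lemma~\ref{le:near} therefore shows that
\begin{equation}\label{eq:late}
\hbox{$\Z$ realizes all pairs of 4-jets at $x_t$ and $y_t$, for large $t$.}
\end{equation}
So far analyticity has not been used. Now let $\lambda$ be a linear functional of
the 4-jets at $x$ and $y$ that vanishes on $\Z$. For $f\in\Z$ the function
$t\mapsto\lambda(f\circ\varphi_t)$ is analytic. All its derivatives at 0 vanish,
since $V*\Z\subseteq\Z$. It is thus identically zero, and Eq.~(\ref{eq:late})
gives $\lambda=0$. Hence Lemma~\ref{le:closed} applies.

Conversely, since $\Sigma$ is discrete, the forms $F_{z,j}$ and the cubic terms
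of an element of $\MM(T,V)$ can be chosen freely. Each map $F\mapsto F_{z,j}$ is
a Lie algebra homomorphism. If $\mu_{z,j}=\mu_{z',j'}$, two of these maps agree
on $T$ and $V$, and hence on the closure of $\LL(T,V)$. If $c_{z,\alpha}=0$, then
$T$ and $V$ have no Taylor term at $z$ that is of degree $\alpha_j$ in
$(q_j,p_j)$ for every $j$. Brackets with the forms $F_{z,j}$ preserve these
degrees, so no element of the closure has such a term. In either case
$\LL(T,V)$ is not dense.
\end{proof}

For compositions of flows, analyticity is not needed.

\begin{theorem}\label{th:flows}
Let $Q$ be complete, and let $V$ be smooth, confining and fully coupled. Let
$F_t$, $0\le t\le1$, be a smooth time-dependent Hamiltonian with values in
$\MM(T,V)$. On each compact subset of its domain, the time-one map of $F_t$ is a
$C^\infty$ limit of compositions (\ref{eq:split}).
\end{theorem}

\begin{proof}
Call a map {\it approximable} if it is such a limit on each compact subset of its
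domain. Compositions and limits of approximable maps are approximable. Let $\KK$
be the set of functions whose time-$t$ maps are approximable for all $t\in\R$. It
is closed, by continuous dependence of flows on vector fields. It is a Lie
algebra, by the product formulas for flows $\psi$,
\begin{equation}\label{eq:trotter}
\big(\psi^X_{t/n}\psi^Y_{t/n}\big)^n\to\psi^{X+Y}_t,\qquad
\big(\psi^Y_{-s}\psi^X_{-s}\psi^Y_s\psi^X_s\big)^n\to\psi^{[X,Y]}_t
\quad\big(s=\sqrt{t/n}\,\big).
\end{equation}
These hold uniformly on compact subsets of the domain of the limit
\cite[\S2.1]{ab-ma}. Applying them to the prolongations of $X$ and $Y$ to jets
gives convergence of all derivatives.

Thus $\LL(T,V)\subseteq\KK$. The flow of $-\{V,T\}$ is the cotangent lift of
$\varphi_t$. For $f\in\Z$ and $t\ge0$ it conjugates the flow of $f$ to that of
$f\circ\varphi_t$. So $\KK$ contains the span $\F$ of the functions
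$f\circ\varphi_t$. By Eq.~(\ref{eq:late}), Lemma~\ref{le:closed} applies, and
$\MM(T,V)\subseteq\KK$. Finally, approximate $F_t$ by Hamiltonians that are
piecewise constant in $t$.
\end{proof}

Every composition (\ref{eq:split}) is itself the time-one map of such an $F_t$.
So these two families of maps have the same closure.

\section{Discussion}

\subsection{Physical interpretation of the conditions}

Each part of Eq.~(\ref{eq:M}) expresses something that all splitting methods
preserve. There are no linear terms, so the equilibria stay fixed. The quadratic
terms do not mix modes, so the linearized map preserves each normal mode plane.
The constant terms say that the actions accumulated at the equilibria are
proportional to the critical values of $V$. Theorem~\ref{th:flows} shows that
nothing further is required of a Hamiltonian flow. In particular, any
Hamiltonian that vanishes near the equilibria can be simulated with the flows of
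$T$ and of the one fixed potential $V$. The theorem allows negative steps and
gives no bound on the number of stages.

\subsection{Identities and symmetric systems}

For a polynomial potential, the brackets of order $n$ have degree bounded by a
multiple of $n$. The dimension of their span thus grows polynomially, whereas it
grows exponentially in the universal algebra of \cite{mc-ry,mc-mu}. An individual
system therefore satisfies many more identities than the class does. Our proofs
turn this to advantage, since Eq.~(\ref{eq:central}) is itself an identity
peculiar to a fixed dimension.

The results do not cover potentials with continuous symmetries, such as that of
the $N$-body problem, whose brackets are all invariant. We have not determined
which invariant functions they generate.

\subsection{Other Lie algebras with two generators}

Splitting is also applied to a general vector field $A+B$. In that case there is
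generically no obstruction at all.

\begin{theorem}\label{th:pairs}
On any manifold $M$, the pairs $(A,B)$ of vector fields that generate a dense Lie
algebra contain a residual set. If $M$ is compact, these pairs form an open dense
set, and the flows of any such pair generate a dense subgroup of the identity
component of ${\rm Diff}(M)$.
\end{theorem}

\begin{proof}
Generic $A$ and $B$ have no common zero. So for any two points, one of the three
fields $X=A+cB$, $c=0,1,2$, is nonzero at both. For each $c$, regard $(X,B)$ as
the independent pair. Then $\partial^\alpha((\ad X)^nB)$ equals
$(\partial^\alpha B)^{(n)}(X,\dots,X)$ plus terms with lower derivatives of $B$.
Take $n=0,4,8,\dots$ and $|\alpha|\le3$. The transversality argument in
Theorem~\ref{th:smooth}(1) shows that, generically, these brackets realize all
pairs of 3-jets at distinct points where $X\ne0$. Theorem~\ref{th:sw} gives
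density.

Let $M$ be compact and the Lie algebra dense. Finitely many brackets realize all
3-jets at every point, and they still do so after a small perturbation of
$(A,B)$. By taking difference quotients, we see that they realize all pairs of
values at distinct points closer than a fixed distance. The remaining pairs of
points form a compact set, on which finitely many more brackets suffice. So
condition (2) of Theorem~\ref{th:sw} is open. The statement about flows follows
from Eq.~(\ref{eq:trotter}), because every element of the identity component is
the time-one map of a time-dependent vector field.
\end{proof}

\end{document}
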